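\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,microtype,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\gap{gap}

\begin{document}

\title[A mixing dichotomy for Markov bases]{A mixing dichotomy for Markov bases of hierarchical models}
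\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random walks on the fibers of a hierarchical model are studied when some variables have many levels and the others have boundedly many. We determine exactly when there is a Markov basis that converges rapidly to the hypergeometric distribution on all fibers: in every prime piece of the model, the variables with many levels must be nested. In this case, the heat-bath random walk mixes in time polynomial in the size of the table and logarithmic in the sample size. In every other case, there are fibers on which all sets of moves mix exponentially slowly. This includes models whose Markov bases have bounded degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{fiber} of a hierarchical model is the set of all contingency tables that share their margins along the faces of a simplicial complex $\Delta$. An exact test of the model requires samples from the hypergeometric distribution on a fiber. Diaconis and Sturmfels~\cite{DS} produce them with a random walk whose steps come from a \emph{Markov basis}, a finite set of moves that connects every fiber. A Markov basis guarantees that the walk converges, but it says nothing about the speed (see~\cite{ADP,Pet} for surveys). This paper determines the hierarchical models for which the method is fast.

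Most known results concern either a fixed table format or two-way tables. For a fixed format and the uniform distribution, Windisch~\cite{Win} proved that walks with steps of bounded length do not mix rapidly as the sample size grows. Stanley and Windisch~\cite{SW} studied the \emph{heat-bath} random walk, which jumps to a random point on the ray along a move, and showed that it is an expander on dilations of a polytope if the Markov basis has short augmenting paths. On two-way tables, rapid mixing is known for a constant number of rows~\cite{CDGJM} and for binary tables with arbitrary margins~\cite{FQW}, and there are now polynomial-time algorithms for sampling and approximate counting with arbitrary margins~\cite{OAI,CL}. For multi-way tables of growing format, the literature deals mainly with the \emph{degree} of Markov bases. It is two for decomposable models~\cite{Dob}. It stays bounded when one variable grows~\cite{SS,HoS} and, by the independent set theorem~\cite{HiS}, when pairwise non-adjacent variables grow. It is unbounded for $3\times n\times n$ tables with fixed line sums~\cite{DO}.

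We work in the setting of the independent set theorem. The complex $\Delta$ and a set $L$ of its vertices are fixed. The variables in $L$ have up to $n$ levels, the others have a bounded number of levels, and the sample size $N$ and the margins are arbitrary. Every complex can be cut along faces into \emph{prime} pieces. We call $(\Delta,L)$ \emph{nested} if, within each piece, the sets of facets that contain the different vertices of $L$ form a chain under inclusion (Definition~\ref{d:Nested}). Our main result is the following dichotomy (Theorem~\ref{t:Main}). If $(\Delta,L)$ is nested, then the heat-bath random walk with moves of bounded degree mixes in $n^{O(1)}\log N$ steps, on every fiber and from every starting table. If $(\Delta,L)$ is not nested, then, for a suitable constant number of levels outside $L$, there are fibers with $N\le n$ on which \emph{every} set of moves, sampled from \emph{any} distribution, needs $e^{\Omega(n)}$ steps.

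When all variables grow, the fast models are precisely the decomposable ones (Corollary~\ref{c:Decomposable}). In general, the boundary is not the one suggested by the degree. The four-cycle with two opposite growing variables has Markov bases of bounded degree and a polynomial-time exact sampler, and yet all of its Markov bases are exponentially slow (Corollary~\ref{c:Independent}). The reason is that the hypergeometric distribution splits into two phases. For the graph $K_{2,3}$, this happens already when all margins are equal to one (Example~\ref{ex:K23}).

Section~\ref{s:Graver} collects two inequalities for walks with the Graver basis, which handle the prime pieces. In Section~\ref{s:Gluing}, we show that both inequalities survive when models are glued along a face, although the Graver basis may then become exponentially large. Section~\ref{s:Slow} constructs the slow fibers, and Section~\ref{s:Main} contains the dichotomy and its consequences.

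\subsection*{Conventions and Notation}
We write $\NN:=\{0,1,2,\ldots\}$ and $[n]:=\{1,\ldots,n\}$. For $u\in\NN^X$, let $u!:=\prod_{x\in X}u(x)!$. Logarithms are natural and $0\log 0:=0$. The \emph{spectral gap} of a reversible random walk $P$ is $\gap(P):=1-\lambda_2(P)$. Its \emph{mixing time} is the number of steps after which the total variation distance to stationarity is at most $\frac14$ from every starting point. Statements about either quantity refer to state spaces with at least two elements. We use the standard facts on reversible walks from~\cite[Chapters~12 and~13]{LP}.

\section{Tables and statistics}

Let $\Delta$ be a simplicial complex with vertex set $V$. The vertices are the \emph{variables}. A \emph{format} assigns a finite non-empty set $X_v$ of \emph{levels} to every $v\in V$. For $U\subseteq V$, let $X_U:=\prod_{v\in U}X_v$. The elements of $X:=X_V$ are the \emph{cells}. A \emph{table} is a vector $u\in\NN^X$, its \emph{sample size} is $N:=\|u\|_1$, and its \emph{margin} $u_U\in\NN^{X_U}$ is obtained by summing over the variables outside $U$. Let $A_\Delta$ be the matrix that maps a table to its margins on the facets of $\Delta$. A \emph{fiber} is a non-empty set $\cF=\{u\in\NN^X:A_\Delta u=b\}$, and the \emph{hypergeometric distribution} on $\cF$ is given by $\pi(u)\propto 1/u!$.

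A \emph{move} is a non-zero element of $\ker_\ZZ(A_\Delta)$, and $\cM_D$ denotes the set of moves $m$ with $\|m\|_1\le D$. For a finite set of moves $\cM$, the graph $\cF(\cM)$ joins $u,v\in\cF$ if $u-v\in\pm\cM$. The set $\cM$ is a \emph{Markov basis} if this graph is connected for all fibers. The \emph{ray} through $u\in\cF$ along $m$ is $\cR_m(u):=(u+\ZZ m)\cap\cF$.

\begin{defn}\label{d:Walk}
Let $\cM$ be a finite set of moves and $f$ a mass function on $\cM$. A \emph{walk along moves} on $\cF$ is a matrix $\sum_{m\in\cM}f(m)P_m$, where each $P_m$ is stochastic, is reversible with respect to $\pi$, and satisfies $P_m(u,v)=0$ for $v\notin\cR_m(u)$. The \emph{heat-bath random walk} $\cH_\cM$ is the case where $f$ is uniform and $P_m$ is given by
\[
\cH_m(u,v):=\frac{\pi(v)}{\pi(\cR_m(u))}\qquad\text{for }v\in\cR_m(u).
\]
The \emph{Metropolis walk} is the case where $f$ is uniform and $P_m$ proposes $v=u\pm m$ with a uniform sign and, if $v\in\cF$, accepts it with probability $\min\{1,\pi(v)/\pi(u)\}$.
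\end{defn}

Each $\cH_m$ is an orthogonal projection in $L^2(\pi)$, so the eigenvalues of $\cH_\cM$ are non-negative. For $\phi:\cF\to\RR$ and $u\in\cF$, we put
\[
\cE_m(\phi):=\EE_\pi(\phi-\cH_m\phi)^2,\qquad
h(u):=-\log\pi(u),\qquad
h_m(u):=-\log\frac{\pi(u)}{\pi(\cR_m(u))}.
\]
Thus $\cE_m(\phi)$ is the expected conditional variance of $\phi$ given the ray along $m$, and the Dirichlet form of $\cH_\cM$ is $|\cM|^{-1}\sum_{m\in\cM}\cE_m$. We use the same notation for other distributions on lattice points.

\begin{defn}\label{d:Nested}
The complex $\Delta$ is \emph{prime} if, for every face $S\in\Delta$ including the empty one, the graph of $\Delta$ restricted to $V\setminus S$ is connected or has no vertices. Two vertices $a,b$ are \emph{comparable} in $\Delta$ if every facet containing $a$ contains $b$, or the other way round. For $L\subseteq V$, the pair $(\Delta,L)$ is \emph{nested} if, whenever an induced subcomplex $\Delta|_U$ is prime, any two vertices of $L\cap U$ are comparable in $\Delta|_U$.
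\end{defn}

\begin{remark}\label{r:Pieces}
The complex $\Delta$ fails to be prime precisely if $\Delta=\Delta|_{V_1}\cup\Delta|_{V_2}$ for proper subsets $V_1,V_2\subset V$ whose intersection is a face. Every prime induced subcomplex then lies in $V_1$ or in $V_2$. Repeating this step cuts $\Delta$ into \emph{prime pieces}, and $\Delta$ is \emph{decomposable} if all of them are simplices. Comparability is inherited by induced subcomplexes, so it suffices to check Definition~\ref{d:Nested} on the prime pieces.
\end{remark}

\begin{example}
A cycle is prime and no two of its vertices are comparable, so it is nested if and only if $|L|\le1$. The complex with facets $abs$, $abt$, $ast$ is prime, and it is nested for $L=\{a,b\}$. A decomposable complex is nested for every $L$.
\end{example}

Given $L\subseteq V$ and $n\ge2$, a \emph{$(k,n)$-format} is a format with $|X_v|\le n$ for $v\in L$ and $|X_v|\le k$ for $v\notin L$. We write $\alpha\lesssim\beta$ if $\alpha\le n^C\beta$ with a constant $C$ that depends only on $\Delta$ and $k$. For instance, $|X|\lesssim1$ and $\log|\cF|\lesssim\log(N+2)$. If $D$ depends only on $\Delta$ and $k$, then also $|\cM_D|\le(2|X|+1)^D\lesssim1$.

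\section{Graver walks}\label{s:Graver}

For $g,z\in\ZZ^d$, write $g\sqsubseteq z$ if $g_iz_i\ge0$ and $|g_i|\le|z_i|$ for all $i$. The \emph{Graver elements} of an integer matrix $A$ are the $\sqsubseteq$-minimal non-zero vectors in $\ker_\ZZ(A)$. There are finitely many, and every $z\in\ker_\ZZ(A)$ is a sum, possibly with repetitions, of Graver elements $g\sqsubseteq z$ \cite[Chapter~3]{DHK}. Let $\cG_A$ contain one vector from each pair $\pm g$ of Graver elements.

In the next proof, we group pairs of lattice points by their sum and argue by induction, with a single central class left over. Arguments of this kind are used for counting inequalities in~\cite{CI,LMY}.

\begin{prop}\label{p:Graver}
Let $\cF=\{u\in\ZZ^d:Au=b,\ l\le u\le l'\}$ be non-empty, where $l,l'\in\ZZ^d$. Let $\pi(u)\propto\prod_iw_i(u_i)$ on $\cF$, where $w_i$ is a positive log-concave sequence on $\{l_i,\ldots,l'_i\}$. Then, for all $\phi:\cF\to\RR$ and $u\in\cF$,
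\[
\Var_\pi(\phi)\le\sum_{g\in\cG_A}\cE_g(\phi)
\qquad\text{and}\qquad
h(u)\le\sum_{g\in\cG_A}h_g(u)+\log|\cF|.
\]
\end{prop}
\begin{proof}
Let $U,U'$ be independent with law $\pi$, and put $Z:=U+U'$ and $\Phi:=\phi(U)-\phi(U')$. Given $U$ and $U'$, choose independent uniform variables $T_i\in[0,w_i(U_i)w_i(U'_i)]$, as in slice sampling. The density of $(U,U',T)$ is constant on its support. Given $(Z,T)$, the point $U$ is therefore uniform on
\[
\cQ:=\{u\in\cF: Z-u\in\cF,\ w_i(u_i)w_i(Z_i-u_i)\ge T_i\text{ for all }i\}.
\]
By log-concavity, $\cQ$ is the intersection of $\cF$ with a box. It is invariant under $u\mapsto Z-u$, so $\psi(u):=\phi(u)-\phi(Z-u)$ has mean zero on $\cQ$. We mark quantities that refer to the uniform distribution on $\cQ$ by a superscript. Then
\begin{equation}\label{e:Var}
\Var^\cQ(\psi)=\EE[\Phi^2\mid Z,T]\qquad\text{and}\qquad\EE\,\Phi^2=2\Var_\pi(\phi).
\end{equation}
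The function $u\mapsto\cH_g\phi(u)-\cH_g\phi(Z-u)$ is constant on the rays of $\cQ$ along $g$. Hence its squared distance from $\psi$ in $L^2(\cQ)$ is at least $\cE^\cQ_g(\psi)$. Since $\chi:=\phi-\cH_g\phi$ has mean zero, we get
\begin{equation}\label{e:Dir}
\EE\,\cE_g^\cQ(\psi)\le\EE\,(\chi(U)-\chi(U'))^2=2\cE_g(\phi).
\end{equation}
By \eqref{e:Var} and \eqref{e:Dir}, it suffices to prove the first inequality for uniform distributions.

So let all $w_i$ be equal to one, and proceed by induction on $|\cF|$. The case $|\cF|=1$ is trivial. If $\cF=\{u,v\}$, then $v-u$ is a Graver element, since any other Graver element $g\sqsubseteq v-u$ would give a third point $u+g\in\cF$. Thus $\cF$ is a single ray and the claim holds. Let $|\cF|\ge3$, and let $\gamma$ be the minimum of $\sum_g\cE_g(\phi)/\Var_\pi(\phi)$ over non-constant functions, attained at $\phi$. Now $\cQ=\cF\cap(Z-\cF)$, and this is a proper subset of $\cF$ unless $Z$ equals $z_0$, twice the barycenter of $\cF$. We apply the induction hypothesis when $\cQ\ne\cF$, and the definition of $\gamma$ otherwise. If $\gamma<1$, this yields
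\[
\gamma\,\EE\,\Phi^2=2\sum_{g}\cE_g(\phi)\ge\gamma\,\EE[\Phi^2;Z=z_0]+\EE[\Phi^2;Z\ne z_0],
\]
and hence $\EE[\Phi^2;Z\neq z_0]=0$. So $\phi(u)=\phi(v)$ whenever $u+v\neq z_0$. The pairs with sum $z_0$ form a matching, and a complete graph on at least three nodes stays connected when a matching is removed. Thus $\phi$ is constant, a contradiction.

For the second inequality, let $u^*$ maximize $\pi$ and write $u^*-u=\sum_{g\in\cG_A}t_gg$ with $t_g\in\ZZ$ and $t_gg\sqsubseteq u^*-u$. Each $u+t_gg$ lies in $\cR_g(u)$. In each coordinate, the summands have the same sign, so concavity of $\log w_i$ gives
\[
\log\frac{\pi(u^*)}{\pi(u)}\le\sum_g\log\frac{\pi(u+t_gg)}{\pi(u)}\le\sum_gh_g(u).
\]
The claim follows from $\pi(u^*)\ge|\cF|^{-1}$.
\end{proof}

Proposition~\ref{p:Graver} applies to the hypergeometric distribution, because $1/x!$ is log-concave. It is useful when the Graver elements are short. The following argument is due to Santos and Sturmfels~\cite{SS}. It was applied to hierarchical models in~\cite{HoS}, and its iteration is known from tree-fold integer programming~\cite{CM}.

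\begin{lemma}\label{l:Append}
Suppose that the Graver elements of $A$ have $1$-norm at most $G$, and let $A'$ arise from $A$ by appending at most $r$ rows with entries in $\{0,1\}$. Then the $1$-norm of the Graver elements of $A'$ is bounded in terms of $G$ and $r$.
\end{lemma}
\begin{proof}
Let $B$ consist of the new rows. Write a Graver element $z$ of $A'$ as a sum $g_1+\dots+g_s$ of Graver elements $g_j\sqsubseteq z$ of $A$. The vectors $Bg_j\in\{-G,\ldots,G\}^r$ sum to zero, and no proper non-empty subfamily does. By Dickson's lemma, a finite set of vectors has only finitely many minimal zero-sum multisets. Thus $s$ is bounded in terms of $G$ and $r$.
\end{proof}

We combine this with the observation that every Graver element of a block diagonal matrix is a Graver element of one block.

\begin{lemma}\label{l:Chain}
If any two vertices of $L$ are comparable in $\Delta$, then the $1$-norm of the Graver elements of $A_\Delta$ in a $(k,n)$-format is bounded in terms of $\Delta$ and $k$.
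\end{lemma}
\begin{proof}
We can order $L=\{a_1,\ldots,a_s\}$ such that each facet meets $L$ in an initial segment. Call the length of this segment the depth of the facet. Let $A_j$ consist of the rows of $A_\Delta$ that belong to facets of depth at least $j$. The matrix $A_{s+1}$ has no rows, and its Graver elements have norm one. For $j\le s$, both $A_j$ and $A_{j+1}$ are block diagonal with respect to the levels of $a_1,\ldots,a_j$. Each block of $A_j$ arises from the corresponding block of $A_{j+1}$ by appending at most $(2k)^{|V|}$ rows, namely those of the facets of depth $j$. Lemma~\ref{l:Append} and downward induction give the claim for $A_0=A_\Delta$.
\end{proof}

\section{Gluing along a face}\label{s:Gluing}

Lemma~\ref{l:Chain} does not extend to nested pairs: already for two-way tables, every cycle of a complete bipartite graph gives a Graver element. What does extend is the following consequence of it.

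\begin{defn}\label{d:Local}
The pair $(\Delta,L)$ is \emph{local} if for every $k$ there exists $D$ such that
\begin{align}
\Var_\pi(\phi)&\lesssim\sum_{m\in\cM_D}\cE_m(\phi),\label{e:P1}\\
h(u)&\lesssim\sum_{m\in\cM_D}h_m(u)+\log(N+2)\label{e:P2}
\end{align}
hold for the hypergeometric distribution on every fiber $\cF$ of every $(k,n)$-format, all $\phi:\cF\to\RR$, and all $u\in\cF$.
\end{defn}

We need two lemmas, one for each inequality, which reduce a two-way table to its pairs of rows. The first uses bounded generation, in the way it is used to estimate Kazhdan constants~\cite{Sha}. A much finer estimate of this type, for all binary tables, is proved in~\cite{FQW}.

\begin{lemma}\label{l:Shuffle}
Suppose that each of $N$ positions and each of $q$ letters has a type. Let $\omega$ be uniform among the words in which each letter occurs a prescribed number of times, and only at positions of its own type. Then every function $\psi$ of $\omega$ satisfies
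\[
\Var(\psi)\le q^2\sum_{\{i,j\}}\EE\Var(\psi\mid\text{the positions of each letter other than }i,j),
\]
where the sum is over the pairs of letters of equal type.
\end{lemma}
\begin{proof}
Fix one such word and let $R_i$ be the set of positions of the letter $i$ in it. Let $\Gamma$ be the group of type-preserving permutations of the positions. To $\sigma\in\Gamma$ we associate the word that has the letter $i$ on $\sigma(R_i)$, and so we regard $\psi$ as a function on $\Gamma$. The maps $(T_\beta\psi)(\sigma):=\psi(\sigma\beta)$ form an orthogonal representation of $\Gamma$, and $\psi$ is fixed by the stabilizer $\Gamma_0$ of all the sets $R_i$. Let $\Gamma_{ij}\subseteq\Gamma$ be the symmetric group of $R_i\cup R_j$. The average $P_{ij}$ of $T_\beta$ over $\beta\in\Gamma_{ij}$ is the conditional expectation in the statement, and $\|T_\beta\psi-\psi\|\le2\|\psi-P_{ij}\psi\|$ for $\beta\in\Gamma_{ij}$.

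Any word can be sorted as follows. For $i=1,2,\ldots$ in turn, and for each $j>i$ of the same type, exchange all letters $i$ that stand in $R_j$ with letters other than $i$ that stand in $R_i$. Each of these steps is an element of $\Gamma_{ij}$. Thus every $\beta\in\Gamma$ is a product of one element from each $\Gamma_{ij}$ and one element of $\Gamma_0$. The triangle inequality gives $\|T_\beta\psi-\psi\|\le2\sum_{\{i,j\}}\|\psi-P_{ij}\psi\|$. Now use $\Var(\psi)=\frac12\EE_\beta\|T_\beta\psi-\psi\|^2$ and the Cauchy--Schwarz inequality.
\end{proof}

For a two-way table $v$ with row sums $r$, column sums $c$, and total $M$, let
\[
I(v):=\sum_{i,j}v_{ij}\log\frac{v_{ij}M}{r_ic_j}\ge0,
\]
where terms with $v_{ij}=0$ are omitted.

\begin{lemma}\label{l:Information}
If $v$ has $q$ rows and $v^{ii'}$ is its subtable on the rows $i$ and $i'$, then $I(v)\le7q\sum_{i<i'}I(v^{ii'})$.
\end{lemma}
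\begin{proof}
We may assume that $q\ge2$, that no row is zero, and that $r_1$ is the largest row sum. Let $\kappa(a,b):=a\log(a/b)-a+b$, with $\kappa(0,b):=b$. The function $\kappa(a,\cdot)$ decreases on $(0,a]$, and
\[
(\sqrt a-\sqrt b)^2\le\kappa(a,b),\qquad\kappa(a,b)\le2(\sqrt a-\sqrt b)^2\quad\text{if }a\le b.
\]
Indeed, with $x=\sqrt{a/b}$, the first bound follows from $x\log x\ge x-1$. The same inequality shows that $2(1-x)^2-\kappa(x^2,1)$ is decreasing, and this function vanishes at $x=1$.

Fix a column $j$ and let $p_i:=v_{ij}/r_i$. Its contribution to $I(v)$ is $\min_b\sum_ir_i\kappa(p_i,b)$. For $i\ge2$, its contribution to $I(v^{1i})$ is
\[
e_i:=r_1\kappa(p_1,b_i)+r_i\kappa(p_i,b_i),\qquad b_i:=\frac{r_1p_1+r_ip_i}{r_1+r_i}.
\]
Let $b=b_l$ be the largest of the $b_i$. Then $r_1\kappa(p_1,b)\le e_l$. Let $i\ge2$. If $b\le p_i$, then $r_i\kappa(p_i,b)\le r_i\kappa(p_i,b_i)\le e_i$. Otherwise,
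\[
r_i\kappa(p_i,b)\le2r_i(\sqrt b-\sqrt{p_i})^2
\le6r_i\bigl(\kappa(p_1,b)+\kappa(p_1,b_i)+\kappa(p_i,b_i)\bigr)\le6(e_l+e_i).
\]
So the column contributes at most $7q\sum_{i\ge2}e_i$, and we sum over $j$.
\end{proof}

Markov bases can be glued along a face~\cite{DoS}. We now show the same for rates of convergence.

\begin{thm}\label{t:Gluing}
Let $\Delta=\Delta_1\cup\Delta_2$, where $\Delta_i=\Delta|_{V_i}$ and $S:=V_1\cap V_2$ is a face of $\Delta$. If $(\Delta_1,L\cap V_1)$ and $(\Delta_2,L\cap V_2)$ are local, then so is $(\Delta,L)$.
\end{thm}
\begin{proof}
Fix $k$, and let $D_0$ be a constant that serves in Definition~\ref{d:Local} for both $\Delta_1$ and $\Delta_2$. We call the elements of $X_{V_1}$ \emph{rows} and the elements of $X_{V_2}$ \emph{columns}. The \emph{type} of a row or a column is its restriction to $S$. A cell is a pair of a row and a column of equal type, so a table $u$ is a family of two-way tables, one for each type. Let $y:=u_{V_1}$ and $z:=u_{V_2}$ be its row and column sums.

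Let $\cF$ be a fiber. There are fibers $\cF_i$ of $\Delta_i$ such that $u\in\cF$ if and only if $y\in\cF_1$ and $z\in\cF_2$. The margin $u_S$ is constant on $\cF$, and
\begin{equation}\label{e:Multinomial}
\sum_{u:\;u_{V_1}=y,\;u_{V_2}=z}\frac1{u!}=\frac{u_S!}{y!\,z!}.
\end{equation}
Hence $y$ and $z$ are independent under $\pi$, and they have the hypergeometric distributions $\pi_1$ and $\pi_2$ on $\cF_1$ and $\cF_2$. This is classical, see~\cite{Lau}.

For a set $B$ of rows, let $\cF_B(u)$ be the set of tables in $\cF$ that have the same column sums as $u$ and agree with $u$ in all rows outside $B$. These sets partition $\cF$, and we put
\[
\cE_B(\phi):=\EE\Var(\phi\mid\cF_B(u)),\qquad h_B(u):=-\log\frac{\pi(u)}{\pi(\cF_B(u))}.
\]
Call $B$ \emph{small} if $|B|\le D_0+2$. The number of small sets is $\lesssim1$.

\smallskip
\emph{Step 1: Few rows.} Let $B$ be small. Restricted to the rows in $B$, the set $\cF_B(u)$ consists of the non-negative integer solutions of two kinds of equations. The first kind fixes the column sums. Its matrix is block diagonal with blocks $(1,\ldots,1)$, so its Graver elements have norm two. The second kind fixes the $\Delta_1$-margins. Each of these equations prescribes the total of some subset of the rows in $B$, so at most $2^{|B|}$ of them are distinct. By Lemma~\ref{l:Append}, the Graver elements of the whole system have norm at most a constant $D$. Extended by zero, they belong to $\cM_D$, and their rays in $\cF_B(u)$ are rays in $\cF$. Proposition~\ref{p:Graver}, applied on each set $\cF_B(u)$, gives
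\begin{equation}\label{e:FewRows}
\cE_B(\phi)\le\sum_{m\in\cM_D}\cE_m(\phi),\qquad h_B(u)\le\sum_{m\in\cM_D}h_m(u)+\log|\cF|.
\end{equation}
The same holds with rows and columns exchanged.

\smallskip
\emph{Step 2: The variance.} Assign types to $N$ positions, with multiplicities $u_S$. Let $\eta$ be uniform among the words that have a row of the correct type at every position and whose vector of multiplicities lies in $\cF_1$. Let $\xi$ be an independent word of columns, defined in the same way from $\cF_2$. Let $u$ count the cells $(\eta_t,\xi_t)$, $t\in[N]$. Every $u\in\cF$ arises from $u_S!/u!$ pairs of words, so $u$ has law $\pi$. The Efron--Stein inequality~\cite{ES} for two independent variables reads
\[
\Var(\phi)\le\EE\Var(\phi\mid\xi)+\EE\Var(\phi\mid\eta).
\]
By symmetry and \eqref{e:FewRows}, inequality \eqref{e:P1} follows once we show
\begin{equation}\label{e:Goal}
\EE\Var(\phi\mid\xi)\lesssim\sum_{B\text{ small}}\cE_B(\phi).
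\end{equation}

Let $y^B$ be the restriction of $y$ to the rows outside $B$, and let $\tau_B:=\EE\Var(\phi\mid\xi,y^B)$. For fixed $\xi$, we apply \eqref{e:P1} for $\Delta_1$ to the function $\bar\phi:=\EE[\phi\mid\xi,y]$ on $\cF_1$. If $m$ is a move of $\Delta_1$ and $B=\supp(m)$, then $y^B$ is constant on the rays along $m$. Hence $\EE\,\cE_m(\bar\phi)\le\EE\Var(\bar\phi\mid\xi,y^B)\le\tau_B$. Therefore
\begin{equation}\label{e:Tau}
\EE\Var(\phi\mid\xi)=\tau_\emptyset+\EE\Var(\bar\phi\mid\xi)\lesssim\sum_{|B|\le D_0}\tau_B.
\end{equation}

For any set $B$ of rows, let $\eta^B$ be the word obtained from $\eta$ by replacing every letter from $B$ by a blank, with one blank symbol for each type. The pair $(\xi,\eta^B)$ determines the set $\cF_B(u)$. The number of ways to fill in the blanks so that a given $u'\in\cF_B(u)$ results is a product of multinomial coefficients, one for each column, and is proportional to $1/u'!$. Thus
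\begin{equation}\label{e:Blanks}
\EE\Var(\phi\mid\xi,\eta^B)=\cE_B(\phi).
\end{equation}
Now let $|B|\le D_0$ and $\psi:=\EE[\phi\mid\xi,\eta^B]$. By \eqref{e:Blanks},
\[
\tau_B=\cE_B(\phi)+\EE\Var(\psi\mid\xi,y^B).
\]
Given $\xi$ and $y^B$, the multiplicities of all letters of $\eta^B$ are fixed, including those of the blanks. Moreover, the law of $\eta^B$ is invariant under type-preserving permutations of the positions. So Lemma~\ref{l:Shuffle} applies to $\psi$, with $q\le2|X_{V_1}|\lesssim1$.

Consider one pair of letters in that lemma, and let $B'$ consist of $B$ and the non-blank members of the pair. Let $\Sigma$ denote the data $\xi$, $y^B$, and the positions of each of the other letters of $\eta^B$. Then $(\xi,\eta^B)$ determines $\Sigma$, and $\Sigma$ determines $(\xi,\eta^{B'})$. Hence
\[
\EE\Var(\psi\mid\Sigma)\le\EE\Var(\phi\mid\Sigma)\le\EE\Var(\phi\mid\xi,\eta^{B'})=\cE_{B'}(\phi).
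\]
Since $B'$ is small, we obtain $\tau_B\lesssim\sum_{B'\text{ small}}\cE_{B'}(\phi)$. Together with \eqref{e:Tau}, this proves \eqref{e:Goal}.

\smallskip
\emph{Step 3: The function $h$.} We have
\begin{equation}\label{e:Split}
h(u)=-\log\pi_1(y)-\log\pi_2(z)-\log\pi(u\mid y,z).
\end{equation}
Apply \eqref{e:Multinomial} to the subtables on a set $B$ of rows. It shows that the row sums of a random table from $\cF_B(u)$ have the law $\pi_1(\,\cdot\mid y^B)$. A table is at most as likely as its row sums, so $-\log\pi_1(y\mid y^B)\le h_B(u)$. For a move $m$ of $\Delta_1$ with support $B$, the quantity $h_m(y)$ on $\cF_1$ is at most $-\log\pi_1(y\mid y^B)$. Thus \eqref{e:P2} for $\Delta_1$ gives
\begin{equation}\label{e:Surprise}
-\log\pi_1(y)\lesssim\sum_{B\text{ small}}h_B(u)+\log(N+2).
\end{equation}
The second term of \eqref{e:Split} is bounded in the same way, using columns.

Given its margins, a two-way table $v$ has hypergeometric probability $p(v):=r!\,c!/(M!\,v!)$, and $\pi(u\mid y,z)$ is the product of $p(v)$ over the two-way tables $v$ that make up $u$. We have $0\le\log x!-x\log x+x\le1+\log(x+1)$ for $x\in\NN$. Hence $|\log p(v)+I(v)|\lesssim\log(N+2)$ for these tables and for their subtables. If $B=\{i,i'\}$ consists of two rows of $v$, then $p(v^{ii'})$ is the probability of $u$ given both $\cF_B(u)$ and $y$, so $-\log p(v^{ii'})\le h_B(u)$. By Lemma~\ref{l:Information}, the third term of \eqref{e:Split} also satisfies the bound in \eqref{e:Surprise}. Now \eqref{e:FewRows} yields \eqref{e:P2}.
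\end{proof}

\begin{cor}\label{c:Local}
Every nested pair is local.
\end{cor}
\begin{proof}
If $\Delta$ is prime, this follows from Lemma~\ref{l:Chain} and Proposition~\ref{p:Graver}. Otherwise, split $\Delta$ as in Remark~\ref{r:Pieces}. Both parts are nested and have fewer vertices, so we conclude by induction and Theorem~\ref{t:Gluing}.
\end{proof}

\section{Bottlenecks}\label{s:Slow}

All fibers in this section consist of zero-one tables, so the hypergeometric distribution is the uniform one. A bottleneck for short moves would not be enough for us, since a Markov basis may contain moves that jump across it. We show instead that any single move crosses it from very few tables.

\begin{lemma}\label{l:Bottleneck}
Let $\cF$ be a fiber of zero-one tables and let $\cS\subset\cF$ with $\frac14\le\pi(\cS)\le\frac34$. Suppose that $\pi(\{u\in\cS:u+g\in\cF\setminus\cS\})\le\epsilon$ for every move $g$. Then every walk along moves on $\cF$ has spectral gap at most $11\epsilon$.
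\end{lemma}
\begin{proof}
Distinct zero-one tables on a ray along $m$ differ by $\pm m$. So each $P_m$, started from $\pi$, passes from $\cS$ to its complement with probability at most $2\epsilon$, and so does any mixture of the $P_m$. The indicator function of $\cS$ has variance at least $\frac3{16}$, and it serves as a test function.
\end{proof}

For the next three statements, let $\Delta$ be prime with facets $F_1,\ldots,F_r$, and let $a,b$ be two incomparable vertices. We first realize a model of a simple shape inside $\Delta$. Choose finite non-empty sets $W_1,\ldots,W_r,I,J$, and write the points of
\[
Y:=W_1\times\dots\times W_r\times I\times J
\]
as $(w,i,j)$. Let $p_l$ be the projection of $Y$ that deletes the coordinate $w_l$, that also deletes $i$ if $a\notin F_l$, and that also deletes $j$ if $b\notin F_l$.

\begin{lemma}\label{l:Embedding}
Let $K:=\prod_l|W_l|$. There is a format with $|X_a|\le K|I|$, $|X_b|\le K|J|$, and $|X_v|\le K$ for all other $v$, and an injection $\iota:Y\to X$ with the following property. For every $v_0\in\NN^Y$, the map $\iota$ identifies the set of all tables in $\NN^Y$ that have the same margins as $v_0$ under $p_1,\ldots,p_r$ with a fiber of $\Delta$.
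\end{lemma}
\begin{proof}
Say that a variable $v$ \emph{sees} the coordinate $w_l$ if $v\notin F_l$, that only $a$ sees $i$, and that only $b$ sees $j$. Let $X_v$ be the product of the ranges of the coordinates that $v$ sees, and let $\iota$ be the product of the projections $Y\to X_v$. As $a$ and $b$ are incomparable, no facet equals $V$. So every coordinate is seen and $\iota$ is injective. No facet is contained in another one, so the variables in $F_l$ together see exactly the coordinates that $p_l$ keeps. Thus two tables supported on $\iota(Y)$ have the same $F_l$-margin if and only if they have the same margin under $p_l$.

It remains to show that every table in the fiber of $\iota(v_0)$ is supported on $\iota(Y)$. Let $x$ be a cell in its support. On each facet, $x$ agrees with some point of $\iota(Y)$. Hence any two adjacent variables that see $w_l$ record the same value of $w_l$ in $x$. Since $\Delta$ is prime, its graph on $V\setminus F_l$ is connected, so all variables that see $w_l$ record the same value. Thus $x\in\iota(Y)$.
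\end{proof}

\begin{prop}\label{p:NonAdjacent}
Suppose that $\{a,b\}\notin\Delta$. For every large $\nu$, there is a fiber of zero-one tables with sample size at most $3^r\nu$, in a format with $|X_a|,|X_b|\le3^r\nu$ and $|X_v|\le3^r$ otherwise, on which every walk along moves has spectral gap at most $2^{-\nu/5}$.
\end{prop}
\begin{proof}
The sets $P:=\{l:a\in F_l\}$ and $Q:=\{l:b\in F_l\}$ are disjoint. Both have at least two elements: if $F$ were the only facet containing $a$, say, then the face $F\setminus\{a\}$ would separate $a$ from $b$. Number the facets so that $1,2\in P$. Let $W_1=W_2=[3]$, $W_l=\{0,1\}$ for $l\ge3$, and $I=J=[\nu]$.

Let $\Omega:=\{w:w_1\neq w_2\}$, and join two points of $\Omega$ by an \emph{$l$-edge} if they differ only in the coordinate $l$. Every point lies on exactly one $l$-edge for each $l$. The resulting graph is the product of a hexagon and a cube. It is connected and bipartite, with classes $\Omega^+$ and $\Omega^-$ of size $\ell:=3\cdot2^{r-2}$. Let $\alpha$ be the number of components of the subgraph formed by the $l$-edges with $l\in P$, and define $\beta$ in the same way from $Q$. These components have at least six and four nodes respectively, so
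\begin{equation}\label{e:Exponent}
\alpha+\beta\le\frac\ell3+\frac\ell2<\ell.
\end{equation}

Let $v_0$ be the indicator of $\{(w,i,i):w\in\Omega^+,\ i\in[\nu]\}$, and let $\cF$ be the fiber given by Lemma~\ref{l:Embedding}. For $u\in\cF$, consider the $\nu\times\nu$ matrices $M_w:=u(w,\cdot,\cdot)$. The projection $p_3$ keeps $w_1$ and $w_2$, so $M_w=0$ for $w\notin\Omega$. The remaining conditions say that for every $l$-edge $ww'$, the matrix $M_w+M_{w'}$ has
\begin{itemize}
\item all row sums equal to one if $l\in P$,
\item all column sums equal to one if $l\in Q$,
\item total $\nu$ otherwise.
\end{itemize}
The total is $\nu$ in all three cases. By connectedness, there is an integer $t=t(u)$ such that $M_w$ has total $t$ for $w\in\Omega^+$ and total $\nu-t$ for $w\in\Omega^-$. Each $M_w$ is the matrix of a bijection between a set of rows and a set of columns. The set of rows is complemented along the $l$-edges with $l\in P$, and the set of columns along those with $l\in Q$.

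A table with $t(u)=t$ is therefore given by a $t$-subset of $[\nu]$ for each of the $\alpha+\beta$ components, together with an arbitrary bijection for each $w\in\Omega$. The number of these tables is
\begin{equation}\label{e:Count}
\binom\nu t^{\alpha+\beta}\bigl(t!\,(\nu-t)!\bigr)^\ell=(\nu!)^\ell\binom\nu t^{\alpha+\beta-\ell}.
\end{equation}
Comparing with $t=0$ and using \eqref{e:Exponent}, we see that $t(u)=t$ has probability at most $\binom\nu t^{-1}$. The law of $t(u)$ is also symmetric about $\nu/2$. Hence $\cS:=\{u:t(u)<\nu/2\}$ satisfies $\frac14\le\pi(\cS)\le\frac12$, and the tables with $\nu/4<t(u)<\nu/2$ have probability at most $\nu2^{-\nu/4}$.

Fix a move $g$ and a point $w\in\Omega^-$. Suppose that some $u\in\cF$ with $t(u)\le\nu/4$ satisfies $u+g\in\cF\setminus\cS$. Then the matrix $g(w,\cdot,\cdot)$ has at least $s:=\lceil\nu/4\rceil$ entries equal to $-1$. Choose $s$ of them. Every table to which $g$ can be added has ones at these places of $M_w$. Now $\pi$ is invariant under the permutations of $I$. If the rows of a partial permutation matrix are permuted at random, then it has ones at $s$ given places with probability at most $(\nu-s)!/\nu!\le1/s!$. So Lemma~\ref{l:Bottleneck} applies with $\epsilon=\nu2^{-\nu/4}+1/s!$.
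\end{proof}

The mechanism behind \eqref{e:Count} can be seen without any encoding.

\begin{example}\label{ex:K23}
Let $\Delta$ be the graph $K_{2,3}$, with two binary variables on one side and three variables with $\nu$ levels on the other. Let $\cF$ be the fiber in which all entries of all six margins are equal to one. Each level of a large variable is observed twice, with binary parts either $00$ and $11$, or $01$ and $10$. The number $t$ of levels of the first kind is the same for the three large variables, and the number of tables with a given $t$ is
\[
\binom\nu t^3\bigl(t!\,(\nu-t)!\bigr)^4=(\nu!)^4\binom\nu t^{-1}.
\]
So the two binary variables are almost always equal or almost always different, with probability close to $\frac12$ each. The end of the proof above applies without change, and every walk along moves on $\cF$ has spectral gap at most $2^{-\nu/5}$ for large $\nu$.
\end{example}

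If $a$ and $b$ are adjacent, then the obstruction is combinatorial. It is related to the hardness results for three-way tables in~\cite{IJ,DO}, which were extended to the consistency problem of all non-decomposable models in~\cite{AK}. We give a direct construction, since we need zero-one tables and a bound that holds for all moves.

\begin{prop}\label{p:Adjacent}
Suppose that $\{a,b\}\in\Delta$. For every $\nu\ge1$, there is a fiber of zero-one tables with sample size at most $48\cdot3^r\nu$, in a format with $|X_a|,|X_b|\le24\cdot3^r\nu$ and $|X_v|\le3^r$ otherwise, on which every walk along moves has spectral gap at most $6\cdot2^{-\nu}$.
\end{prop}
\begin{proof}
Consider the following equations in zero-one unknowns:
\begin{equation}\label{e:System}
x_e+x'_e+(1-z)=1,\qquad y_e+y'_e+z=1\qquad(e\in[\nu]).
\end{equation}
Each of them says that exactly one of three literals is true. There are $2^\nu$ solutions for each value of $z$.

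We first encode \eqref{e:System} in a multigraph with node set $I$ and edge set $J$. Every edge carries two of the colours $1,2,3$. In an \emph{assignment}, each edge gives one of its colours to one end and the other colour to the other end, and each node must receive each colour a prescribed number of times.

For an unknown with $d$ occurrences, take a cycle of length $2d$ whose edges carry $\{1,3\}$ and $\{2,3\}$ alternately. Attach to each of its nodes an outer edge that carries $\{1,2\}$. Each node of the cycle must receive each colour once. This forces all edges of the cycle to pass the colour $3$ in the same direction, and we identify the two directions with the values of the unknown. Each node then receives $1$ or $2$ from its second edge in the cycle, and its outer edge must deliver this same colour to its far end. These colours alternate around the cycle, and they are all exchanged when the direction is reversed. So $d$ outer edges deliver the colour $1$ exactly if the unknown is true, and the other $d$ do so exactly if it is false.

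For each equation, take two more nodes. The first must receive the colours $1,2,2$ and the second must receive $1,1,2$. For each literal in the equation, connect to the first node an outer edge that delivers $1$ exactly if the literal is true, and connect to the second node an outer edge of the opposite kind. The assignments are now in bijection with the solutions of \eqref{e:System}, and we have $|I|=16\nu$ and $|J|=24\nu$.

Let $E(i,j)\in\{0,1\}$ be the incidence matrix of the multigraph. Record an assignment as the table $T$ with $T(c,i,j)=1$ if the edge $j$ gives the colour $c$ to the node $i$, and $T(c,i,j)=0$ otherwise. The assignments are exactly the non-negative integer tables with prescribed line sums: summing over $c$ gives $E$, summing over $i$ gives the colours of the edges, and summing over $j$ gives the demands of the nodes.

Let $F_1,\ldots,F_s$ be the facets that contain both $a$ and $b$. Take $W_1=[3]$, $W_l=\{0,1\}$ for $2\le l\le s$, and $|W_l|=1$ for $l>s$. By incomparability, some facet contains $a$ but not $b$, and some facet contains $b$ but not $a$. Fixing the margins under $p_1,\ldots,p_r$ therefore amounts to fixing all line sums of a table on $[3]\times\{0,1\}^{s-1}\times I\times J$. To an assignment $T$ we associate the table
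\[
u(c,w',i,j):=\begin{cases}T(c,i,j),&\text{if $w'\in\{0,1\}^{s-1}$ has even weight},\\ E(i,j)-T(c,i,j),&\text{otherwise.}\end{cases}
\]
These are zero-one tables with the same line sums. Conversely, consider any table with these line sums. Its slice at $w'=0$ is an assignment, and the line sums in the binary directions determine all other slices. By Lemma~\ref{l:Embedding}, we obtain a fiber $\cF$ of $\Delta$ that is in bijection with the solutions of \eqref{e:System}, in such a way that every unknown is an entry of the table. The sample size is at most $3^r\cdot2|J|$.

Let $\cS$ be the set where $z=1$, so that $\pi(\cS)=\frac12$. If $u\in\cS$ and $u+g\in\cF\setminus\cS$, then all $x_e$ and $x'_e$ vanish in $u+g$. Hence $g$ determines their values in $u$, and these determine $u$. Lemma~\ref{l:Bottleneck} applies with $\epsilon=2^{-\nu-1}$.
\end{proof}

\section{The dichotomy}\label{s:Main}

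We can now prove the main theorem.

\begin{thm}\label{t:Main}
Let $\Delta$ be a simplicial complex with vertex set $V$ and $r$ facets, and let $L\subseteq V$. Equip all fibers with the hypergeometric distribution.
\begin{enumerate}
\item Suppose that $(\Delta,L)$ is nested. For every $k$, there are constants $C$ and $D$ such that the following holds in every $(k,n)$-format. The set $\cM_D$ is a Markov basis, and on every fiber with sample size $N$, the heat-bath random walk $\cH_{\cM_D}$ has spectral gap at least $n^{-C}$ and mixing time at most $n^C\log(N+2)$.
\item Suppose that $(\Delta,L)$ is not nested, and let $k\ge3^r$. There is $c>0$ such that for every large $n$, some $(k,n)$-format has a fiber of zero-one tables with sample size at most $n$ on which every walk along moves has spectral gap at most $e^{-cn}$. The set of moves and the mass function on it may depend on the fiber.
\end{enumerate}
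\end{thm}
\begin{proof}
(1) By Corollary~\ref{c:Local} and $|\cM_D|\lesssim1$, there are a constant $D$ and a number $\delta\in(0,1)$ with $\delta^{-1}\lesssim1$ such that, on every fiber with at least two elements,
\[
\delta\Var_\pi(\phi)\le\frac1{|\cM_D|}\sum_{m\in\cM_D}\cE_m(\phi),\qquad
\delta h(u)\le\frac1{|\cM_D|}\sum_{m\in\cM_D}h_m(u)+\log(N+2).
\]
The first inequality says that the spectral gap is at least $\delta$. In particular, $\cM_D$ connects every fiber.

A step along $m$ leads from $u$ to a random $v\in\cR_m(u)$ with $h(v)=h(u)-h_m(u)+h_m(v)$. The expectation of $h_m(v)$ is the entropy of a distribution on the ray, which has at most $N+1$ points. By the second inequality, the walk $(u_t)$ thus satisfies
\[
\EE[h(u_{t+1})\mid u_t]\le(1-\delta)h(u_t)+2\log(N+2).
\]
The numbers $N!/u!$ are positive integers whose sum over a fiber is at most $|X|^N$, so $h(u_0)\le N\log|X|$. After $t_0:=\lceil\delta^{-1}\log(1+N\log|X|)\rceil$ steps, we therefore have
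\[
\EE\,h(u_{t_0})\le H:=1+2\delta^{-1}\log(N+2),
\]
and $h(u_{t_0})\le8H$ with probability at least $\frac78$. The eigenvalues of the walk are non-negative. So from a table $u$ with $h(u)\le8H$, the total variation distance to $\pi$ after $t$ further steps is at most $\frac12\pi(u)^{-1/2}(1-\delta)^t\le\frac12e^{4H-\delta t}$. This is below $\frac18$ for $t\ge\delta^{-1}(4H+2)$. Hence the mixing time is $\lesssim\log(N+2)$.

(2) Choose a prime induced subcomplex $\Delta|_U$ and vertices $a,b\in L\cap U$ that are incomparable in it. It has at most $r$ facets. If every variable outside $U$ has a single level, then the fibers of $\Delta$ are those of $\Delta|_U$. Apply Proposition~\ref{p:NonAdjacent} or Proposition~\ref{p:Adjacent} to $\Delta|_U$ with $\nu=\lfloor n/(48\cdot3^r)\rfloor$.
\end{proof}

The first part uses long jumps and a particular set of moves. Neither is needed if a polynomial dependence on the sample size is acceptable. The original algorithm from~\cite{DS} thus obeys the same dichotomy.

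\begin{cor}\label{c:Metropolis}
Let $(\Delta,L)$ be nested. For every $k$, there is a constant $C$ such that for every Markov basis $\cM$ of a $(k,n)$-format, the Metropolis walk has spectral gap at least $|\cM|^{-1}(nN)^{-C}$ on every fiber. If $\cM$ is inclusion-minimal, then $|\cM|\le n^C$.
\end{cor}
\begin{proof}
Let $D$ be as in Theorem~\ref{t:Main}. A fiber with two elements has $N\ge2$. For $u,v\in\cF$, put $e(u,v):=\min\{\pi(u),\pi(v)\}(\phi(u)-\phi(v))^2$. A ray has at most $N+1$ points and $\pi$ is unimodal on it. Telescoping along the ray and the Cauchy--Schwarz inequality give
\[
\cE_m(\phi)\le(N+1)^3\sum_{u:\;u,\,u+m\in\cF}e(u,u+m).
\]
Let $m\in\cM_D$. Its positive and negative parts $m^+$ and $m^-$ lie in a fiber with sample size at most $D/2$. The tables of this fiber involve the same at most $D$ levels of each variable, so there are at most $K:=D^{D|V|}$ of them. Hence $m^-$ and $m^+$ are joined by a path of length at most $K$ with steps from $\pm\cM$. If $u,u+m\in\cF$, then the translate of this path by $u-m^-\ge0$ joins $u$ and $u+m$ in $\cF(\cM)$, and all its nodes have probability at least $N^{-D}\pi(u)$. For fixed $m$, each edge of $\cF(\cM)$ lies on at most $K$ of these translates. It follows that
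\[
\cE_m(\phi)\le(N+1)^3N^DK^2\sum_{\{u,v\}\text{ an edge of }\cF(\cM)}e(u,v).
\]
The last sum is at most $2|\cM|$ times the Dirichlet form of the Metropolis walk, and \eqref{e:P1} gives the first claim. The paths above use only moves from $\cM\cap\cM_D$, so this set is a Markov basis. If $\cM$ is minimal, then $\cM\subseteq\cM_D$.
\end{proof}

We say that $(\Delta,L)$ \emph{has rapidly mixing Markov bases} if for every $k$ there is $C$ such that every fiber of every $(k,n)$-format carries a walk along moves with spectral gap at least $(nN)^{-C}$. By Theorem~\ref{t:Main}, this holds if and only if $(\Delta,L)$ is nested.

\begin{cor}\label{c:Decomposable}
The pair $(\Delta,V)$ has rapidly mixing Markov bases if and only if $\Delta$ is decomposable.
\end{cor}
\begin{proof}
If all vertices of a complex are pairwise comparable, then a facet through a vertex that lies in the fewest facets contains all vertices. So $(\Delta,V)$ is nested precisely if all prime pieces are simplices.
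\end{proof}

\begin{cor}\label{c:Independent}
Suppose that no two vertices of $L$ are adjacent. Then $(\Delta,L)$ has rapidly mixing Markov bases if and only if no prime piece of $\Delta$ contains two vertices of $L$.
\end{cor}
\begin{proof}
Non-adjacent vertices are incomparable.
\end{proof}

\begin{remark}\label{r:Independent}
All pairs in Corollary~\ref{c:Independent} have Markov bases whose degree is bounded independently of $n$, by the independent set theorem~\cite{HiS}. Their hypergeometric distributions can also be sampled exactly in time $(nN)^{O(1)}$. Indeed, the margin on $V\setminus L$ takes only $N^{O(1)}$ values. Given this margin, the variables in $L$ label the $N$ observations independently, and the admissible labellings by one variable are counted by dynamic programming over its levels. So the slow mixing in Proposition~\ref{p:NonAdjacent} and Example~\ref{ex:K23} can occur without complicated moves and without computational hardness.
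\end{remark}

Theorem~\ref{t:Main} leaves two things open. First, its second part needs $k$ to be large enough in terms of $\Delta$, and a pair that is not nested may behave better when the variables outside $L$ are binary. Second, we have not classified the models for the uniform distribution, which is the main case in~\cite{SW}. The second part of the theorem holds for it as it stands, since the slow fibers consist of zero-one tables. The first part holds for it when the vertices of $L$ are pairwise comparable in $\Delta$, by Proposition~\ref{p:Graver} and Lemma~\ref{l:Chain}. The proof of Theorem~\ref{t:Gluing}, however, uses the independence of the margins on $V_1$ and $V_2$, and this fails for the uniform distribution.

\begin{question}
Let $\Delta$ be decomposable. Does the heat-bath random walk with the moves $\cM_4$ converge to the uniform distribution in time polynomial in $n$ and $\log N$ on every fiber? Is this true for three-way tables with fixed one-way margins?
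\end{question}

\end{document}
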